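\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}
\numberwithin{figure}{section}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}

\begin{document}

\title[Regular subalgebras from simplicial subgroups]{Regular subalgebras from simplicial subgroups of hyperbolic Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Felikson and Tumarkin proved that every pair formed by the Weyl group of a hyperbolic Kac-Moody algebra and a simplicial reflection subgroup comes from some pair formed by an algebra and a regular subalgebra. Their proof depends on the classification of all such subgroups. We give a short proof which needs neither this classification nor the list of hyperbolic Coxeter simplices.
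\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}

Regular subalgebras go back to Dynkin~\cite{Dyn}. These are the subalgebras generated by root spaces $\g^{\alpha}$ and $\g^{-\alpha}$, where $\alpha$ runs over some set of roots. Morita~\cite{Mor} and Naito~\cite{Nai} carried Dynkin's construction over to Kac-Moody algebras. The affine case is treated in~\cite{FRT}, examples in the hyperbolic case are given in~\cite{FN}, and~\cite{CRRRV} and~\cite{RRV} study the simple root systems of regular subalgebras of a fixed algebra.

A regular hyperbolic subalgebra of a hyperbolic Kac-Moody algebra gives rise to a simplicial subgroup $H$ of the Weyl group $G$. The main theorem of Felikson and Tumarkin~\cite{FT} is the converse: for any such pair $H\subset G$ there are an algebra and a regular subalgebra whose Weyl groups are $r$-isomorphic to $G$ and $H$ (see Section~\ref{prelim} for the definitions). For groups of equal rank this is due to Tumarkin~\cite{T}, who goes through the lists of Coxeter decompositions of simplices. Maximal subgroups of smaller rank are handled in~\cite{FT} by a geometric argument. For the general case, the authors of~\cite{FT} determine all subgroup relations between simplicial groups, extending~\cite{JKRT}, and then find in their tables chains of subgroups along which the root lengths can be chosen consistently. We know of no other proof.

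In this paper we prove the same statement (Theorem~\ref{main}) directly, for all ranks at once. We use no chains of subgroups and never look at the Coxeter diagram of $G$. The idea is to make the squared lengths of all real roots squarefree, which leaves one binary choice for each prime. Unless $H$ has one of three Coxeter diagrams, these choices can be made so that $H$ itself comes from a subalgebra. In the three remaining cases one explicit isometry, applied repeatedly, moves $H$ to a suitable subgroup of $G$. The classification and the algorithm of~\cite{FT} are separate results, and we do not reprove them.

Two of the ideas have their origin in~\cite{T}: to look at the mirrors which cut the dihedral angles of the chamber of $H$, and to pass to the dual root system when the given one does not work. Our rescaling is this duality performed at each prime separately, an operation familiar from the theory of integral lattices.

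\medskip

Section~\ref{prelim} collects the definitions and standard facts. In Section~\ref{bisectors} we choose the root lengths and isolate the only obstruction. Section~\ref{diagrams} shows that it can occur for three diagrams only, and Section~\ref{moving} removes it. In Section~\ref{return} we deduce the theorem and show by an example that the subgroup sometimes has to be moved.

\section{Preliminaries}
\label{prelim}

Our general references are~\cite{Kac} for Kac-Moody algebras and~\cite{VS} for reflection groups.

\subsection{Simplicial groups}

We realize $\HH^n$ in the space $\R^{n,1}$, and write $r_u(x)=x-2(x,u)u$ for the reflection in a unit vector $u$. An isomorphism of reflection groups is an {\it $r$-isomorphism} if it preserves the set of reflections and the set of parabolic elements.

Call a set $\Pi$ of $k+1$ unit vectors a {\it simplicial system} if it has the same Gram matrix as the outward normals of a Coxeter simplex of finite volume in $\HH^k$. A group is {\it simplicial} if it is generated by the reflections in a simplicial system. Up to $r$-isomorphism, the group depends on the Gram matrix only.

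The Gram matrix of $\Pi$ is nondegenerate of signature $(k,1)$, and its off-diagonal entries are nonpositive. In the Coxeter diagram of $\Pi$, two nodes with $(u,v)=-\cos(\pi/m)$, $m\ge3$, are joined by an edge labeled $m$. The edge is {\it simple} if $m=3$, {\it multiple} if $m>3$, and {\it double} if $m=4$. We need the following standard facts.

\begin{itemize}
\item[(A)] The diagram of $\Pi$ is connected. Every proper subdiagram has a positive semidefinite Gram matrix. Every subdiagram which omits at least two nodes is {\it elliptic}, i.e.\ has a positive definite Gram matrix.
\item[(B)] A connected elliptic diagram has no cycles and at most one multiple edge. If it has a multiple edge, then it has no node of valence three or more. If it has an edge labeled $6$, then it has only two nodes.
\end{itemize}

\begin{remark}
In~\cite{FT} a discrete reflection group $H$ is called simplicial if it is $r$-isomorphic to the group $H_0$ of a Coxeter simplex of finite volume in $\HH^k$, and the description above is then taken as evident. For completeness, here is why the definitions agree. The case $k=1$ is clear, so let $k\ge2$. Since $H$ is generated by $k+1$ reflections and is not virtually abelian, it acts faithfully on an invariant subspace of dimension at most $k$. Its chamber has at most $k+1$ facets~\cite[Corollary~3.11]{Dyer}. A vertex stabilizer of $H_0$ is either a finite reflection group of rank $k$, or has a finite index subgroup $\Z^{k-1}$ of parabolic translations. Hence the subspace has dimension $k$, and the image of the stabilizer fixes an ordinary or ideal vertex of a chamber of $H$. The stabilizers of two distinct vertices of the tiling generate a group containing a non-parabolic element of infinite order, so their images cannot fix the same vertex. Thus the chamber of $H$ has $k+1$ vertices, and is a simplex of finite volume.
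\end{remark}

\subsection{Hyperbolic Kac-Moody algebras}

A Kac-Moody algebra is {\it hyperbolic} if its generalized Cartan matrix is symmetrizable, indecomposable and indefinite, while all proper principal submatrices have only finite and affine components. Equivalently, the normalized simple roots form a simplicial system. The Weyl groups of these algebras are exactly the simplicial groups which are {\it arithmetic over $\Q$} (see~\cite{Vinb,VS}).

From now on $G$ is such a group, acting on the span $\R^{n,1}$ of its roots, and $\Phi$ is the set of all unit normals to the mirrors of $G$. A {\it length function} is a $G$-invariant function $d\colon\Phi\to\Z_{>0}$ such that
\begin{equation}
\label{cartan}
2(u,v)\sqrt{d(v)/d(u)}\in\Z\qquad\text{for all }u,v\in\Phi.
\end{equation}
The squared lengths of the real roots of an algebra with Weyl group $G$, suitably scaled, form a length function. Conversely, for any length function $d$ the numbers~\eqref{cartan}, taken for the outward normals of a chamber of $G$, form a generalized Cartan matrix. It defines a hyperbolic algebra $\g_d$ with Weyl group $G$ and real roots $\sqrt{d(u)}\,u$, $u\in\Phi$. The real roots are precisely the roots of positive square~\cite[Proposition~5.2]{Kac}.

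It follows from~\eqref{cartan} that for all $u,v\in\Phi$
\begin{equation}
\label{integral}
4(u,v)^2\in\Z,\qquad\text{and}\qquad 4(u,v)^2d(u)d(v)\ \text{ is a perfect square}.
\end{equation}

\subsection{Regular subalgebras}

Subalgebras will be produced by the usual criterion.

\begin{prop}[\cite{Nai}; see also~\cite{FN} and {\cite[Section~2]{CRRRV}}]
\label{criterion}
Let $\beta_0,\dots,\beta_k$ be real roots of a symmetrizable Kac-Moody algebra $\g$ such that no difference $\beta_i-\beta_j$ is a root. Suppose that the matrix $B=\bigl(2(\beta_i,\beta_j)/(\beta_i,\beta_i)\bigr)$ is indecomposable and nondegenerate. Then the root spaces $\g^{\pm\beta_i}$ generate a copy of the Kac-Moody algebra $\g(B)$, with simple roots $\beta_0,\dots,\beta_k$.
\end{prop}

Indeed, the root vectors satisfy the Chevalley-Serre relations. These relations define $\g(B)$, and $\g(B)$ is simple~\cite[Theorem~9.11 and Proposition~1.7]{Kac}.

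\section{From subalgebras to bisectors}
\label{bisectors}

Fix one length function $d$. For a positive integer $t$, let $d_t(u)$ be the squarefree part of $t\,d(u)$, i.e.\ its quotient by the largest square dividing it.

\begin{lemma}
\label{rescale}
Every $d_t$ is a length function.
\end{lemma}

\begin{proof}
Clearly $d_t$ is $G$-invariant. The number $x=2(u,v)\sqrt{d_t(v)/d_t(u)}$ is a rational multiple of the integer~\eqref{cartan}, so it is rational. By~\eqref{integral}, $d_t(u)x^2=4(u,v)^2d_t(v)$ is an integer. As $d_t(u)$ is squarefree, $x$ is an integer too.
\end{proof}

For a prime $p$, define the {\it $p$-color} of $u\in\Phi$ to be the parity of the exponent of $p$ in $d(u)$.

Let $\Pi\subset\Phi$ be a simplicial system. We say that a pair $\{u,v\}\subset\Pi$ is {\it $p$-bisected} if $N=(u-v,u-v)$ is an integer divisible by $p$ and $(u-v)/\sqrt N\in\Phi$. The reflection in this vector belongs to $G$ and interchanges $u$ and $v$, so $u$ and $v$ have the same $p$-color. A {\it conflict} in $\Pi$ consists of a prime $p$ and two $p$-bisected pairs of different $p$-colors.

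\begin{lemma}
\label{no conflict}
If $\Pi$ has no conflict, then for some $t$ no difference of two of the roots $\sqrt{d_t(u)}\,u$, $u\in\Pi$, is a root of $\g_{d_t}$.
\end{lemma}

\begin{proof}
Let $t$ be the product of those primes $p$ for which there is a $p$-bisected pair of even $p$-color. As there is no conflict, $p$ divides $d_t(u)$ whenever $u$ belongs to a $p$-bisected pair.

Let $\alpha$ and $\beta$ be the roots corresponding to distinct $u,v\in\Pi$, and suppose that $\gamma=\alpha-\beta$ is a root. Since $(\alpha,\beta)\le0$, we have $(\alpha,\gamma)>0>(\beta,\gamma)$, and $\gamma$ is real. The integers $2(\alpha,\gamma)/(\gamma,\gamma)$ and $2(\beta,\gamma)/(\gamma,\gamma)$ have opposite signs and differ by $2$, so they are $1$ and $-1$. Hence the reflection in $\gamma$ takes $\alpha$ to $\beta$, and these two roots have the same length. Therefore
$$
(\gamma,\gamma)=N\,d_t(u),\qquad\text{where}\quad N=(u-v,u-v)=2-\frac{2(\alpha,\beta)}{(\alpha,\alpha)}
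$$
is an integer, $N\ge2$. If $p$ is a prime dividing $N$, then $\{u,v\}$ is $p$-bisected, and so $p^2$ divides $(\gamma,\gamma)$. But $(\gamma,\gamma)$ is a value of $d_t$, which is squarefree.
\end{proof}

It remains to find the systems which can have a conflict, and to replace each of them by a system without one.

\section{Three exceptional diagrams}
\label{diagrams}

Let $\Sigma_1$ be the cycle $a,b,a',b'$ with four double edges; in this diagram we also write $z$ for $b'$. Next, take the chain $a,b,c,b',a'$ with labels $4,3,3,4$, and add a node $z$. Joining $z$ to $c$ by a simple edge we obtain $\Sigma_2$. Joining it instead to $a$ and $a'$ by simple edges we obtain $\Sigma_3$ (see Fig.~\ref{three}).

\begin{figure}[!h]
\begin{center}
\begin{tikzpicture}[scale=0.9,dbl/.style={double,double distance=2pt}]
\begin{scope}
\draw[dbl] (0,0)--(1.2,0)--(1.2,1.2)--(0,1.2)--cycle;
\foreach \x/\y in {0/0,1.2/0,1.2/1.2,0/1.2} \fill (\x,\y) circle (3pt);
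\node at (0,-0.45) {$a\mathstrut$};
\node at (1.2,-0.45) {$b\mathstrut$};
\node at (1.3,1.6) {$a'\mathstrut$};
\node at (-0.1,1.6) {$z=b'\mathstrut$};
\node at (0.6,-1.2) {$\Sigma_1$};
\end{scope}
\begin{scope}[xshift=2.8cm]
\draw[dbl] (0,0)--(1,0); \draw[dbl] (3,0)--(4,0);
\draw (1,0)--(3,0) (2,0)--(2,1.2);
\foreach \x/\l in {0/a,1/b,2/c,3/b',4/a'}
 {\fill (\x,0) circle (3pt); \node at (\x,-0.45) {$\l\mathstrut$};}
\fill (2,1.2) circle (3pt); \node at (2,1.6) {$z\mathstrut$};
\node at (2,-1.2) {$\Sigma_2$};
\end{scope}
\begin{scope}[xshift=8.4cm]
\draw[dbl] (0,0)--(1,0); \draw[dbl] (3,0)--(4,0);
\draw (1,0)--(3,0) (0,0)--(2,1.2)--(4,0);
\foreach \x/\l in {0/a,1/b,2/c,3/b',4/a'}
 {\fill (\x,0) circle (3pt); \node at (\x,-0.45) {$\l\mathstrut$};}
\fill (2,1.2) circle (3pt); \node at (2,1.6) {$z\mathstrut$};
\node at (2,-1.2) {$\Sigma_3$};
\end{scope}
\end{tikzpicture}
\caption{The diagrams which admit a conflict.}
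\label{three}
\end{center}
\end{figure}

\begin{lemma}
\label{exceptional}
Suppose that a simplicial system $\Pi\subset\Phi$ has a conflict at a prime $p$. Then $p=2$, and the nodes can be named so that the diagram of $\Pi$ is $\Sigma_1$, $\Sigma_2$ or $\Sigma_3$ and the two pairs are $\{a,a'\}$ and $\{b,b'\}$.
\end{lemma}

\begin{proof}
Denote the pairs by $\{a,a'\}$ and $\{b,b'\}$. They are disjoint, so $|\Pi|\ge4$. By~(A) and~\eqref{integral}, any two nodes satisfy $4(u,v)^2\in\{0,1,2,3\}$, so the edges have labels $3$, $4$ or $6$. The square of $a-a'$ is an integer divisible by $p$. Hence either $p=2$ and $a,a'$ are not joined, or $p=3$ and they are joined by a simple edge. The same holds for $b,b'$, and in both cases $a-a'$ and $b-b'$ have square $p$. Furthermore, \eqref{integral} shows that an edge joins nodes of different $p$-colors if and only if $4(u,v)^2=p$, i.e.\ its label is $2p$.

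Let $s$ be the number of edges among $ab$, $a'b'$ minus the number of edges among $ab'$, $a'b$. The vectors $(a-a')/\sqrt p$ and $(b-b')/\sqrt p$ belong to $\Phi$, and their product is $-s/(2\sqrt p)$. By~\eqref{integral}, $p$ divides $s$.

Suppose that $p=3$. Both colors occur in the connected diagram, so some edge is labeled $6$, and $|\Pi|=4$ by~(A) and~(B). Since $|s|\le2$, we have $s=0$. So there is an edge among $ab$, $a'b'$ and an edge among $ab'$, $a'b$. They lie in a triangle with labels $3,6,6$. The sum of its three vectors has square $2-2\sqrt3<0$, contrary to~(A).

Thus $p=2$, and the number of edges between the pairs is even. If $|\Pi|=4$, this number is $4$ by connectedness, and we obtain $\Sigma_1$.

Now let $|\Pi|\ge5$. Every subdiagram with three nodes is elliptic, so there is no label $6$ and no two double edges have a common node. In particular, there are either no edges or two disjoint edges between the pairs. We also note:
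\begin{itemize}
\item[($*$)] a node joined by a simple edge to one member of either pair is joined by a simple edge to the other member.
\end{itemize}
Indeed, such a node has the color of the pair. If it were not joined to the other member, its product with $(a-a')/\sqrt2$ or $(b-b')/\sqrt2$ would be $\pm1/(2\sqrt2)$, contrary to~\eqref{integral}.

\smallskip
\noindent
{\bf Case 1: no edges between the pairs.}
Take a shortest path between the pairs, say $a=w_0,w_1,\dots,w_l=b$, where $l\ge2$. It omits $a'$ and $b'$, so it is elliptic. Its ends have different colors, so it has exactly one double edge. Interchanging the pairs if needed, we may assume that $aw_1$ is simple. By~($*$), $w_1$ is joined to $a'$. The subdiagram $\{a',w_0,\dots,w_l\}$ has a double edge and a node of valence three, so by~(A) and~(B) it is the whole of $\Pi\setminus\{b'\}$. As the path is shortest, the only possible neighbor of $b'$ is $w_{l-1}$. The edges $w_{l-1}b$ and $w_{l-1}b'$ cannot both be double, and $b,b'$ have the same color, so both are simple. Then $l\ge3$, and the subdiagram $\Pi\setminus\{b,b'\}$ still has a double edge and a node of valence three. This contradicts~(A) and~(B).

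\smallskip
\noindent
{\bf Case 2: two edges, say $ab$ and $a'b'$.}
All other edges at these four nodes are simple. Some fifth node $c$ is joined to one of the pairs, say to $\{b,b'\}$. By~($*$) it is joined to both $b$ and $b'$, and because of its color it is joined to neither $a$ nor $a'$. The chain $a,b,c,b',a'$ is the affine diagram $\widetilde C_4$, whose Gram matrix is degenerate. So $\Pi$ has exactly one more node $z$, and all subdiagrams with four nodes are elliptic.

The node $z$ is not joined to $b$ or $b'$, since by~($*$) this would give a cycle $z,b,c,b'$. It is not joined to both $a$ and $c$, since this would give a cycle $z,a,b,c$. By~($*$), it is therefore joined either to $c$ only, or to $a$ and $a'$ only. In the first case the edge $zc$ is simple, as the chain $a,b,c,z$ is elliptic. We obtain $\Sigma_2$ or $\Sigma_3$.
\end{proof}

\section{Moving an exceptional subgroup}
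\label{moving}

The three diagrams are treated together. We use the classical symmetry of the root systems $B_2$ and $F_4$ which interchanges the directions of long and short roots.

\begin{lemma}
\label{move}
For every simplicial system $\Pi\subset\Phi$ there is a simplicial system $\Pi'\subset\Phi$ which has the same Gram matrix and has no conflict.
\end{lemma}

\begin{proof}
We may assume that $\Pi$ has a conflict, and use the notation of Lemma~\ref{exceptional}. Put $m=2$ for $\Sigma_1$, and $m=4$ for $\Sigma_2$ and $\Sigma_3$.

\smallskip
\noindent
{\bf Step 1: coordinates.}
The set $\Pi_0=\Pi\setminus\{a,z\}$ has diagram $B_m$. So its span has an orthonormal basis $e_1,\dots,e_m$ in which
$$
a'=e_m,\quad b=\frac{e_1-e_2}{\sqrt2},\qquad\text{and, if $m=4$,}\quad c=\frac{e_2-e_3}{\sqrt2},\quad b'=\frac{e_3-e_4}{\sqrt2}.
$$
Comparing products with the elements of $\Pi_0$, we find
$$
a=-e_1+\delta,\qquad z=y+\omega,\qquad
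y=\begin{cases}
-(e_1+e_2)/\sqrt2&\text{for }\Sigma_1,\ \Sigma_2,\\
-(e_1+e_2+e_3+e_4)/2&\text{for }\Sigma_3,
\end{cases}
$$
where $\delta$ and $\omega$ are orthogonal to all $e_i$. Since $a,z,e_1,y$ are unit vectors, $\delta$ and $\omega$ are isotropic. Since the Gram matrix of $\Pi$ is nondegenerate, $(\delta,\omega)\ne0$.

Let $R_1$ consist of the vectors $\pm e_i$ and, if $m=4$, of the vectors $(\pm e_1\pm e_2\pm e_3\pm e_4)/2$. Let $R_2$ consist of the vectors $(\pm e_i\pm e_j)/\sqrt2$, $i\ne j$. The reflections in $\Pi_0$ generate the group of signed permutations of the $e_i$. Under this group, $R_2$ is the orbit of $b$, and $R_1$ is the union of the orbits of $a'$ and, if $m=4$, of $(b-b')/\sqrt2$. The last vector lies in $\Phi$ because $\{b,b'\}$ is $2$-bisected. Hence the set
$$
S=R_1\cup R_2\cup\{a,z\}
$$
satisfies $\Pi\subset S\subset\Phi$.

Define an isometry $\sigma$ of the span of $\Pi$ by
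$$
\sigma e_{2i-1}=\frac{e_{2i-1}+e_{2i}}{\sqrt2},\quad
\sigma e_{2i}=\frac{e_{2i-1}-e_{2i}}{\sqrt2},\quad
\sigma\delta=\frac{\delta}{\sqrt2},\quad
\sigma\omega=\sqrt2\,\omega,
$$
and extend it by the identity on the orthogonal complement. On the span of $\Pi_0$ it is an involution interchanging $R_1$ and $R_2$.

\smallskip
\noindent
{\bf Step 2: if $\sigma^jS\subset\Phi$ and the pair $\{\sigma^ja,\sigma^ja'\}$ is $2$-bisected, then $\sigma^{j+1}S\subset\Phi$.}
The set $\Psi=\sigma^{-j}\Phi$ is invariant under the reflections in its own elements. By assumption it contains $S$ and $(a-a')/\sqrt2$. We have to show that it contains $\sigma S=R_1\cup R_2\cup\{\sigma a,\sigma z\}$. The vectors
$$
\frac{a-a'}{\sqrt2}=\frac{\delta-e_1-e_m}{\sqrt2}\qquad\text{and}\qquad\sigma a=\frac{\delta-e_1-e_2}{\sqrt2}
$$
differ by a permutation of the $e_i$, so $\sigma a\in\Psi$. Next, $y$ and $\sigma y$ belong to $R_1\cup R_2$. We have $\sigma y=-e_1$ for $\Sigma_1$, $\Sigma_2$ and $\sigma y=-(e_1+e_3)/\sqrt2$ for $\Sigma_3$, so $(\sigma y,y)=1/\sqrt2$ in all cases. Therefore $\Psi$ contains
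$$
r_zr_y(\sigma y)=r_z(\sigma y-\sqrt2\,y)=\sigma y-\sqrt2\,y+\sqrt2\,z=\sigma y+\sqrt2\,\omega=\sigma z .
$$

\smallskip
\noindent
{\bf Step 3: the process stops.}
The numbers
$$
(\sigma^{2i}a,z)=-(e_1,y)+2^{-i}(\delta,\omega),\qquad i\ge0,
$$
are distinct and bounded. By~\eqref{integral}, only finitely many of the vectors $\sigma^{2i}a$ belong to $\Phi$. So there is $j\ge0$ such that $\Phi$ contains $\sigma^jS$ but not $\sigma^{j+1}S$. Put $\Pi'=\sigma^j\Pi$. By Step~2, the pair $\{\sigma^ja,\sigma^ja'\}$ is not $2$-bisected.

By Lemma~\ref{exceptional}, a conflict in $\Pi'$ would require a $2$-bisected pair of orthogonal vectors of each $2$-color. The two color classes are determined by the diagram, as the color changes exactly along double edges. The class of $a$ is $\{a,a'\}$ in $\Sigma_1$ and $\Sigma_2$, and $\{a,z,a'\}$ in $\Sigma_3$. In each case $\{a,a'\}$ is the only orthogonal pair in this class. Hence $\Pi'$ has no conflict.
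\end{proof}

\section{Return to subalgebras}
\label{return}

We can now prove the main theorem of~\cite{FT}.

\begin{theorem}
\label{main}
Let $G$ be a simplicial group which is arithmetic over $\Q$, and let $H$ be a simplicial subgroup of $G$. Then there are a hyperbolic Kac-Moody algebra $\g$ and a regular hyperbolic subalgebra $\h\subset\g$ whose Weyl groups are $r$-isomorphic to $G$ and $H$ respectively.
\end{theorem}

\begin{proof}
The group $H$ is generated by the reflections in a simplicial system $\Pi\subset\Phi$. Take $\Pi'$ as in Lemma~\ref{move}, choose $t$ for $\Pi'$ by Lemma~\ref{no conflict}, and put $\g=\g_{d_t}$. The Weyl group of $\g$ is $G$. By Proposition~\ref{criterion}, the roots $\sqrt{d_t(u)}\,u$, $u\in\Pi'$, are the simple roots of a regular Kac-Moody subalgebra $\h\subset\g$. Since $\Pi'$ has the same Gram matrix as $\Pi$, the algebra $\h$ is hyperbolic and its Weyl group is $r$-isomorphic to $H$.
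\end{proof}

The proof shows slightly more: unless the diagram of $H$ is $\Sigma_1$, $\Sigma_2$ or $\Sigma_3$, the Weyl group of $\h$ can be taken to be the given subgroup $H$ itself. In general this is impossible, even for groups of equal rank.

\begin{example}
Take the root system $F_4$ with short roots $\pm e_i$, $(\pm e_1\pm e_2\pm e_3\pm e_4)/2$ and long roots $\pm e_i\pm e_j$. Let $\delta,\eta$ be isotropic vectors orthogonal to it, with $(\delta,\eta)=-1$. Add $\delta-e_1-e_2$ and $\eta-\delta$ to the standard simple roots of $F_4$. This gives a hyperbolic root system $\Delta$ whose Coxeter diagram is the chain with labels $3,3,3,4,3$. It contains $F_4+\Z\delta$, and also $F_4+\Z\eta$, because the reflection in $\eta-\delta$ interchanges $\delta$ and $\eta$. Let $H$ be generated by the reflections in the roots
$$
\delta-e_1,\quad e_1-e_2,\quad e_2-e_3,\quad e_3-e_4,\quad e_4,\quad \eta-e_1-e_2 .
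$$
Its diagram is $\Sigma_2$. The chain has a single multiple edge, so $\Delta$ and its dual are the only root systems with this Weyl group. The difference of the first and the fifth root above is a root of $\Delta$. The difference of the second and the fourth coroot is a root of the dual system. So in neither algebra is $H$ itself the Weyl group of a regular subalgebra.
\end{example}

\begin{remark}
Sections~\ref{bisectors}--\ref{moving} use only~\eqref{cartan} and the fact that roots of positive square are real. So they apply to the normalized real roots $\Phi$ of any symmetrizable Kac-Moody algebra. After a rescaling of the simple roots, which does not change the Weyl group, every simplicial system in $\Phi$ has the same Gram matrix as the normalized simple roots of some regular subalgebra. This is a partial result on the last question of~\cite{FT}, which concerns reflection subgroups of Weyl groups of non-hyperbolic indefinite algebras.
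\end{remark}

\begin{thebibliography}{99}

\bibitem{CRRRV} L.~Carbone, K.~N.~Raghavan, B.~Ransingh, K.~Roy, S.~Viswanath, {\it $\pi$-systems of symmetrizable Kac-Moody algebras}, Lett. Math. Phys. 111 (2021), Paper No.~5.

\bibitem{Dyer} M.~Dyer, {\it Reflection subgroups of Coxeter systems}, J. Algebra 135 (1990), 57--73.

\bibitem{Dyn} E.~B.~Dynkin, {\it Semisimple subalgebras of semisimple Lie algebras}, Mat. Sbornik N.S. 30(72) (1952), 349--462.

\bibitem{FN} A.~J.~Feingold, H.~Nicolai, {\it Subalgebras of hyperbolic Kac-Moody algebras}, Contemp. Math. 343 (2004), 97--114.

\bibitem{FRT} A.~Felikson, A.~Retakh, P.~Tumarkin, {\it Regular subalgebras of affine Kac-Moody algebras}, J. Phys. A 41 (2008), 365204.

\bibitem{FT} A.~Felikson, P.~Tumarkin, {\it Hyperbolic subalgebras of hyperbolic Kac-Moody algebras}, Transform. Groups 17 (2012), 87--122; arXiv:1012.1046.

\bibitem{JKRT} N.~W.~Johnson, R.~Kellerhals, J.~G.~Ratcliffe, S.~T.~Tschantz, {\it Commensurability classes of hyperbolic Coxeter groups}, Linear Algebra Appl. 345 (2002), 119--147.

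\bibitem{Kac} V.~G.~Kac, {\it Infinite-dimensional Lie algebras}, third edition, Cambridge Univ. Press, 1990.

\bibitem{Mor} J.~Morita, {\it Certain rank two subsystems of Kac-Moody root systems}, in: Infinite-dimensional Lie algebras and groups, World Scientific, 1989, 52--56.

\bibitem{Nai} S.~Naito, {\it On regular subalgebras of Kac-Moody algebras and their associated invariant forms. Symmetrizable case}, J. Math. Soc. Japan 44 (1992), 157--177.

\bibitem{RRV} K.~N.~Raghavan, K.~Roy, S.~Viswanath, {\it On $\pi$-systems of symmetrizable Kac-Moody algebras}, arXiv:2605.00469 (2026).

\bibitem{T} P.~Tumarkin, {\it Maximal rank root subsystems of hyperbolic root systems}, Sb. Math. 195 (2004), 121--134; arXiv:math/0301086.

\bibitem{Vinb} E.~B.~Vinberg, {\it Discrete linear groups generated by reflections}, Math. USSR Izv. 5 (1971), 1083--1119.

\bibitem{VS} E.~B.~Vinberg, O.~V.~Shvartsman, {\it Discrete groups of motions of spaces of constant curvature}, in: Geometry II, Encyclopaedia Math. Sci. 29, Springer, 1993, 139--248.

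\end{thebibliography}

\end{document}
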